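\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\title{What photon counting determines about a Gaussian state:\\ finite fibers and global identifiability}
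\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a Gaussian state of $m$ modes be recovered from the joint law of its photon numbers? The law
does not change when the phase plane of a mode is rotated or reflected. Up to these maps generic
states were known to be locally identifiable, and global identifiability was known to fail for
some states of two modes. We prove that every Gaussian state is determined up to finitely many
possibilities, whose number can be exponential in $m$. For $m\ge3$ a generic covariance matrix
leaves one possibility, whatever the displacement. This threshold is sharp, since for two modes
without displacement a generic law comes from exactly two classes of matrices. For every covariance
matrix, a generic displacement leaves one possibility. Finally, a Gaussian boson sampler with at
least four modes, at least two squeezed inputs and arbitrary input and output losses is determined
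among all Gaussian states, for almost every interferometer.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that each mode of a Gaussian state of light ends in a detector that counts photons, and that
no phase reference is available. How much of the covariance matrix $\Gamma$ and of the displacement
$d$ is fixed by the law of the counts? This is the measurement of Gaussian boson
sampling~\cite{hamilton2017}, so the question is whether the output of such a device identifies the
state that it prepares.

Some information is always lost. We call $(\Gamma,d)$ and $(O\Gamma O^\top,Od)$ \emph{equivalent}
when $O\in\mathrm O(2)^m$, that is, when $O$ rotates or reflects the phase plane of each mode.
Equivalent states have the same law. We say that a state is \emph{determined} if every Gaussian
state with its law is equivalent to it. The recent paper~\cite{learning2026} shows that generic
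states are identified locally, up to equivalence, and gives inequivalent states of two modes with
the same law. A local statement does not exclude a distant state that fits the counts perfectly. We
settle the global question for generic states and for random boson samplers, and we prove the local
statement at every state.

\begin{table}[ht]
\centering
\small
\begin{tabular}{p{0.50\textwidth}p{0.28\textwidth}l}
\hline
State & Classes with the same law & Source\\
\hline
any $\Gamma$, any $d$ & finitely many & Thm.~\ref{thm:intro-finite}\\
generic $\Gamma$, any $d$, $m\ge3$ & one & Thm.~\ref{thm:intro-generic}(a)\\
generic $\Gamma>I$, $d=0$, $m=2$ & two & Thm.~\ref{thm:intro-generic}(b)\\
any $\Gamma$, generic $d$ & one & Thm.~\ref{thm:intro-generic}(c)\\
random boson sampler, $m\ge4$, two or more squeezed inputs & one & Thm.~\ref{thm:intro-gbs}\\
\hline
\end{tabular}
\caption{The number of equivalence classes of Gaussian states that share a photon-number law.}
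\end{table}

\subsection{Every state}

\begin{introtheorem}[finite fibers]\label{thm:intro-finite}
For every Gaussian state, the Gaussian states with the same photon-number law form finitely many
equivalence classes. For $m=3k+1$ there are pure states for which there are at least $2^{k-1}$
classes.
\end{introtheorem}

The two claims are Theorem~\ref{thm:finite} and Example~\ref{ex:many}. The law gives a determinant
$f$ that is quadratic in one variable for each mode. The discriminant of $f$ in the variable of mode
$i$ is $|b_i|^2$, where the complex polynomial $b_i$ records how that mode is squeezed. So $b_i$ is
known up to a phase and the conjugation of some of its factors. When $f$ has no repeated factor, the
$b_i$ leave only finitely many signs to choose. A repeated factor splits off a set of modes that is
described by a Hermitian matrix.

\subsection{Generic states}

A property holds \emph{generically} if it holds outside a proper real algebraic subset.

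\begin{introtheorem}[global identifiability]\label{thm:intro-generic}
\leavevmode
\begin{enumerate}[(a)]
\item Let $m\ge3$. For generic $\Gamma$ and every $d$, the state $(\Gamma,d)$ is determined.
\item Let $m=2$. For generic $\Gamma>I$, exactly two classes of Gaussian states have the law of
$(\Gamma,0)$.
\item Let $m\ge1$. For every $\Gamma$ and generic $d$, the state $(\Gamma,d)$ is determined.
\end{enumerate}
\end{introtheorem}

We prove these as Corollary~\ref{cor:generic}, Proposition~\ref{prop:two} and
Theorem~\ref{thm:displacement}. Nothing is assumed about the competing state, and in (c) the
displacement is not known to the observer. The condition in (a) is explicit. It asks that certain
polynomials in two variables, read from the marginals on three modes, be irreducible and not
proportional to their conjugates. Part (b) shows that the failure at two modes occurs on an open set
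of states.

\subsection{Gaussian boson sampling}

The states of an experiment need not be generic, since the squeezers may be identical and many
inputs may be empty. We call a state of one mode \emph{squeezed} if its variance in some direction
is below that of the vacuum. It may be mixed, so losses at the inputs are allowed.

\begin{introtheorem}[random interferometers]\label{thm:intro-gbs}
Let $m\ge4$. Take any squeezed Gaussian states in $s\ge2$ of the input modes, and the vacuum in the
others. Then for Haar almost every interferometer $U\in\mathrm U(m)$, and for all output
transmissions in $(0,1]$, the output state is determined. If the output is pure, it is determined up
to phase shifts of the modes and complex conjugation.
\end{introtheorem}

This follows from Theorem~\ref{thm:gbs}, which also covers entangled inputs. The condition on three
modes is Zariski open, so one interferometer that satisfies it is enough. We may even take a complex
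one that is not unitary, and then the polynomials can be computed by hand.

\subsection{Related work}

Avagyan, Knill and Glancy~\cite{akg2022} solve the problem for one detector that counts all modes
together. Its law determines the spectrum of $\Gamma$ and the length of $d$ in each eigenspace, and
nothing more. Parthasarathy and Sengupta~\cite{ps2015} recover a Gaussian state from counts taken
after several known Gaussian gates, and Heinzel and Sondenheimer~\cite{hs2025} study reconstruction
from correlation functions of low order. In~\cite{learning2026}, as here, the modes are counted
separately and the measurement is fixed.

If $\Gamma$ is invariant under a common phase shift and $d=0$, the law encodes the principal minors
of a Hermitian matrix. Matrices with equal principal minors were described by Loewy~\cite{loewy1986}
when there is no cut, and by Chatterjee, Ghosh, Gurjar and Raj~\cite{cggr2024} in general.
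Example~\ref{ex:many} is built from their partial transpositions. Our problem is the analogue for
real symmetric matrices in which each variable multiplies a block of order two. For blocks of order
one only signs are lost, by Engel and Schneider~\cite{es1980}.

Several of our tools have been used before. That the modulus of an irreducible polynomial fixes it
up to a phase and conjugation is the principle of Bruck and Sodin~\cite{bs1979} in phase retrieval.
Al Ahmadieh and Vinzant~\cite{av2024} study Hermitian determinantal representations of multiaffine
polynomials by factoring their Rayleigh differences, and our discriminants play the same role.
Pemmasani~\cite{pemmasani2026} treats the occupation times of a Markov chain by bordering the
generator with the start and by comparing numerators modulo an irreducible determinant. We use both
devices, with the displacement as the border.

Section~\ref{sec:setting} turns the problem into algebra. Theorem~\ref{thm:intro-finite} is proved
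in Section~\ref{sec:fiber}, and Theorems~\ref{thm:intro-generic} and~\ref{thm:intro-gbs} in
Section~\ref{sec:unique}. Section~\ref{sec:open} says what remains open.

\section{Setting}\label{sec:setting}

\emph{States.} We order the quadratures as $(q_1,p_1,\dots,q_m,p_m)$ and use the normalization
of~\cite{akg2022}, in which the vacuum has $\Gamma=I$. A real symmetric $\Gamma$ of order $2m$ and a
vector $d\in\R^{2m}$ describe a Gaussian state exactly when $\Gamma+\ii\Omega\ge0$, where $\Omega$
is the standard symplectic matrix. In particular they do when $\Gamma\ge I$. Subscripts $i,j,k$
denote modes, so $\Gamma_{ij}$ is a block of order two and $d_i\in\R^2$. With
$\zeta=(1,\ii)^\top$ we identify $\xi\in\R^2$ with $\zeta^\top\xi\in\C$.

Reflecting some of the modes is the partial transposition of the state~\cite{simon2000}. The partial
transpose of an entangled pure state is not positive. So if a pure state is not a product across any
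partition of the modes, the states equivalent to it arise from it by phase shifts and complex
conjugation.

\emph{The resolvent.} For $x=(x_1,\dots,x_m)$ let $X=\bigoplus_ix_iI_2$, and put
\[
 f=\det(X+\Gamma),\qquad A=\adj(X+\Gamma),\qquad R=A/f,\qquad u=Rd,\qquad h=d^\top Rd .
\]
The polynomial $f$ has degree $2$ in each variable, and its part of top degree is $\prod_ix_i^2$.
Writing $\partial_k$ for $\partial/\partial x_k$, we have
\begin{equation}\label{eq:derivatives}
 \partial_k\log f=\tr R_{kk},\qquad \partial_kR_{ij}=-R_{ik}R_{kj},\qquad
 \partial_ku_i=-R_{ik}u_k,\qquad \partial_kh=-u_k^\top u_k .
\end{equation}
A prime marks the same objects for a second pair $(\Gamma',d')$. A bar on a polynomial conjugates its
coefficients.

\emph{The law.} The generating function of the photon numbers $n_1,\dots,n_m$ is, up to a factor,
the overlap of the state with a product of thermal states~\cite[Section~3]{ps2015}. For $0<z_i<1$ it
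is
\begin{equation}\label{eq:pgf}
 \mathbb E\prod_iz_i^{n_i}=\frac{\prod_i(1+x_i)}{\sqrt{f(x)}}\;e^{-h(x)},\qquad
 x_i=\frac{1+z_i}{1-z_i}.
\end{equation}
The next lemma is the multivariate form of an argument in~\cite{akg2022}.

\begin{lemma}[reduction]\label{lem:reduction}
Two Gaussian states have the same photon-number law if and only if $f'=f$ and $h'=h$.
\end{lemma}

\begin{proof}
One direction is~\eqref{eq:pgf}. For the other, fix $x\in(1,\infty)^m$ and restrict to the line
$x+t\ones$. Equal laws give $e^r=f'/f$ for $t\ge0$, where $r=2(h-h')$ is rational in $t$. So $dr/dt$
is the logarithmic derivative of a rational function and has only simple poles. Hence $r$ has no
pole. Since $r\to0$ as $t\to\infty$, we get $r=0$, and then $f'=f$.
\end{proof}

\emph{The fiber.} From now on $\Gamma$ is any real symmetric matrix. The \emph{fiber} of
$(\Gamma,d)$ is the set of all real pairs $(\Gamma',d')$, with $\Gamma'$ symmetric, for which $f'=f$
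and $h'=h$. It is a union of equivalence classes, and it contains every state with the law of
$(\Gamma,d)$.

\section{The fiber of an arbitrary state}\label{sec:fiber}

\subsection{Discriminants and the bordered adjugate}

For a real symmetric $S$ of order two put $\beta(S)=\zeta^\top S\zeta=S_{11}-S_{22}+2\ii S_{12}$.
Then $|\beta(S)|^2=(\tr S)^2-4\det S$, and $S$ is fixed by $\tr S$ and $\beta(S)$. Define
\[
 b_i=\zeta^\top A_{ii}\zeta,\qquad r_i=\zeta^\top(Ad)_i .
\]
A rotation of mode $i$ multiplies $r_i$ by a number $\omega$ of modulus one and $b_i$ by $\omega^2$.
The reflection $p_i\mapsto-p_i$ conjugates both. Maps of the other modes change neither.

\begin{lemma}[the known moduli]\label{lem:disc}
We have $\tr A_{ii}=\partial_if$ and $r_i\bar r_i=-f^2\partial_ih$. The polynomial $b_i$ does not
involve $x_i$, and $b_i\bar b_i$ is the discriminant of $f$ in $x_i$.
\end{lemma}

\begin{proof}
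The first two identities come from~\eqref{eq:derivatives}. Let $f_i$ be the determinant of
$X+\Gamma$ with mode $i$ removed, and let $x_iI+S$ be the Schur complement onto mode $i$. Neither
$f_i$ nor $S$ involves $x_i$. We have $f=f_i\det(x_iI+S)$ and $A_{ii}=f_i\adj(x_iI+S)$. So
$b_i=-f_i\beta(S)$, and the discriminant is $f_i^2((\tr S)^2-4\det S)=b_i\bar b_i$.
\end{proof}

We call a complex polynomial \emph{rigid} if it is a real polynomial times either a constant or one
polynomial that is irreducible over $\C$.

\begin{lemma}[a polynomial from its modulus]\label{lem:modulus}
Let $c\in\C[x]$. Up to a factor of modulus one, finitely many $c'\in\C[x]$ satisfy
$c'\bar c'=c\bar c$. If $c$ is rigid, they are $c$ and $\bar c$.
\end{lemma}

\begin{proof}
We may assume $c\ne0$. Then $c'$ divides $c\bar c$, and the equation fixes the modulus of the
remaining constant. A real irreducible polynomial divides $c'$ and $\bar c'$ equally often, hence as
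often as it divides $c$. Cancel all such factors. If $c$ is rigid, what is left of it is constant or
irreducible, and unique factorization gives the claim.
\end{proof}

\begin{lemma}[real factors]\label{lem:real}
Every factor of $f$ in $\C[x]$ is a constant times a real polynomial.
\end{lemma}

\begin{proof}
The part of top degree of a factor $\varphi$ is a multiple of a monomial, and we scale it to have
coefficient $1$. For real $x$ the polynomial $t\mapsto\varphi(x+t\ones)$ is monic and divides
$\det(tI+X+\Gamma)$, whose roots are real. So $\varphi(x)$ is real.
\end{proof}

We always scale the factors of $f$ in this way. We also border the adjugate by the displacement,
\[
 \widehat A=\begin{pmatrix}A&Ad\\ d^\top A&fh\end{pmatrix}
 =\begin{pmatrix}I&d\end{pmatrix}^{\!\top}A\begin{pmatrix}I&d\end{pmatrix}.
\]

\begin{lemma}[the bordered adjugate]\label{lem:bordered}
Every minor of order two of $\widehat A$ is divisible by $f$. If $f'=f$ and
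$\widehat A'\equiv\widehat A$ modulo $f$, then $(\Gamma',d')=(\Gamma,d)$.
\end{lemma}

\begin{proof}
By Jacobi's identity each minor of order two of $A$ is $\pm f$ times a minor of $X+\Gamma$. Those of
$\widehat A$ are linear combinations of these. The entries of $\widehat A$ have total degree less
than $2m=\deg f$, so the congruence is an equality. Then $R'=R$ and $Rd'=Rd$.
\end{proof}

\subsection{Repeated factors}

We call $\Gamma$ \emph{reduced} if $f$ has no repeated factor, and \emph{doubled} if $f=\varphi^2$
with $\varphi$ irreducible.

\begin{lemma}[splitting]\label{lem:split}
There is a partition of the modes, depending only on $f$, for which $\Gamma$ is block diagonal with
reduced or doubled blocks. The fiber of $(\Gamma,d)$ is the product of the fibers of the blocks.
\end{lemma}

\begin{proof}
Let $\varphi$ be irreducible with $\varphi^2\mid f$. Since $f$ is quadratic in each variable, no
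variable of $\varphi$ occurs in $f/\varphi^2$. So $f=\varphi_1^2\cdots\varphi_l^2f_0$, where $f_0$
has no repeated factor and the factors shown have disjoint sets of variables. These sets form the
partition. For $i$ and $j$ in different parts, \eqref{eq:derivatives} gives
$\tr(R_{ij}R_{ij}^\top)=-\partial_i\partial_j\log f=0$, so $R_{ij}=0$ at real points. Hence $\Gamma$
is block diagonal, and the determinants of the blocks are the factors shown. Now $h$ is a sum of
functions of the separate blocks. Each of them tends to $0$ along $t\ones$, so $h$ determines them.
All this applies to every pair in the fiber.
\end{proof}

\begin{lemma}[doubled blocks are Hermitian]\label{lem:hermitian}
Let $f=\varphi^2$ with $\varphi$ irreducible. Then no $R_{ij}$ vanishes identically. After some
modes are reflected, $\Gamma$ acts on $\C^m$ as a Hermitian matrix $H$, and
$\det(\diag x+H)=\varphi$.
\end{lemma}

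\begin{proof}
All discriminants vanish, so $b_i=0$ and $R_{ii}$ is scalar. Hence
$R_{ij}R_{ij}^\top=-\partial_jR_{ii}$ is scalar as well. Its trace is
$2(\partial_i\varphi\,\partial_j\varphi-\varphi\,\partial_i\partial_j\varphi)/\varphi^2$. This is
not zero, since the irreducible $\varphi$ does not divide $\partial_i\varphi\,\partial_j\varphi$.

Write $R_{ij}$ as $\xi\mapsto\alpha\xi+\tilde\alpha\bar\xi$, with rational functions $\alpha$ and
$\tilde\alpha$. At real points its singular values $|\alpha|+|\tilde\alpha|$ and
$\bigl||\alpha|-|\tilde\alpha|\bigr|$ agree, so $\alpha\tilde\alpha=0$. Thus exactly one of the two
functions vanishes identically. Put $\sigma_{ij}=1$ if $R_{ij}$ is complex linear and
$\sigma_{ij}=-1$ if it is antilinear. From $\partial_1R_{ij}=-R_{i1}R_{1j}\ne0$ we get
$\sigma_{ij}=\sigma_{1i}\sigma_{1j}$. Reflect the modes $j$ with $\sigma_{1j}=-1$. Then $R$ is
complex linear, and so is $\Gamma$. A symmetric real matrix that is complex linear is a Hermitian
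matrix $H$, and $f=\det(\diag x+H)^2$.
\end{proof}

\begin{remark}[principal minors]
For a doubled $\Gamma$ and $d=0$, the lemma shows that the fiber consists of the classes of the
Hermitian matrices with the principal minors of $H$. So this case is described by the theorems
of~\cite{loewy1986,cggr2024}. We do not use them below.
\end{remark}

\subsection{Finiteness}

\begin{theorem}[every fiber is finite]\label{thm:finite}
The fiber of every pair $(\Gamma,d)$ is a finite union of equivalence classes.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split} there are two cases. Let $(\Gamma',d')$ range over the fiber.

\emph{The reduced case.} By Lemmas~\ref{lem:disc} and~\ref{lem:modulus} we can rotate the modes so
that each $b_i'$ lies in a fixed finite set. Since $\tr A'_{ii}=\partial_if$ and $f'h'=fh$, there
are finitely many possibilities for the diagonal of $\widehat A'$. By Lemma~\ref{lem:bordered} the
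square of any entry of $\widehat A'$ is congruent modulo $f$ to the product of two diagonal entries.
So the diagonal fixes that entry up to a sign modulo each irreducible factor of $f$. As $f$ has no
repeated factor, there are finitely many possibilities for $\widehat A'$ modulo $f$. Each of them
comes from at most one pair, by Lemma~\ref{lem:bordered}.

\emph{The doubled case.} By Lemma~\ref{lem:hermitian} we may assume that $\Gamma'$ is a Hermitian
matrix $H'$. Put $g=(\diag x+H')^{-1}$ and read $u'=gd'$ as a vector in $\C^m$. At real points
\[
 g_{11}=\partial_1\log\varphi,\qquad |g_{1j}|^2=-\partial_1\partial_j\log\varphi,\qquad
 |u'_1|^2=-\partial_1h ,
\]
and $\varphi g_{1j}$ and $\varphi u_1'$ are polynomials. By Lemma~\ref{lem:modulus} we can rotate
mode $1$ so that $u'_1$ lies in a fixed finite set, and then rotate each mode $j\ge2$ so that
$g_{1j}$ does. No $g_{1k}$ is zero. So the identities $g_{kj}=-\partial_kg_{1j}/g_{1k}$ and
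$u'_k=-\partial_ku'_1/g_{1k}$ give $g$ and $u'$, and with them $H'$ and $d'$.
\end{proof}

\begin{example}[exponentially many pure states]\label{ex:many}
Take variables $z_0$ and $z_{l1},z_{l2},z_{l3}$ for $1\le l\le k$, one for each mode. For a small
$\lambda>0$ and $\omega_l\in\{\ii,-\ii\}$ put
\[
 F_l=\lambda\,(z_0z_{l1}+z_{l1}z_{l2}+z_{l2}z_{l3}+\omega_lz_{l3}z_0),\qquad F=\sum_lF_l .
\]
Substituting creation operators into $e^F$ and applying the result to the vacuum gives a pure
Gaussian state. Its amplitude at $n$ is proportional to $\sqrt{n!}$ times the coefficient of $z^n$ in
$e^F$. In every monomial of $e^{F_l}$ the exponent of $z_0$ is $n_{l1}-n_{l2}+n_{l3}$. So the
coefficient of $z^n$ is zero or a product of one coefficient of each $e^{F_l}$. Changing the sign of
$\omega_l$ conjugates one factor, so all $2^k$ states have the same law.

The graph of $F$ is connected, so none of these states is a product. By Section~\ref{sec:setting},
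two of them can be equivalent only through phase shifts and complex conjugation. Phase shifts
preserve the alternating product of the four coefficients of $F_l$, and hence $\omega_l$.
Conjugation changes all the signs together. So there are $2^{k-1}$ classes.
\end{example}

\section{Fibers with one class}\label{sec:unique}

\subsection{A criterion}

\begin{theorem}[irreducibility gives uniqueness]\label{thm:criterion}
If $f$ is irreducible and every $b_i$ is rigid, then for every $d$ the fiber of $(\Gamma,d)$ is one
class.
\end{theorem}

\begin{proof}
Let $(\Gamma',d')$ be in the fiber. By Lemmas~\ref{lem:disc} and~\ref{lem:modulus} we can rotate and
reflect its modes so that $b_i'=b_i$ for all $i$. Then $A'_{ii}=A_{ii}$. Let $\mathbb K$ be an
algebraic closure of the field of fractions of $\C[x]/(f)$. By Lemma~\ref{lem:bordered} the
symmetric matrices $\widehat A$ and $\widehat A'$ have rank at most one over $\mathbb K$, so
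$\widehat A=vv^\top$ and $\widehat A'=v'v'^\top$ there. Split $v$ into $v_1,\dots,v_m\in\mathbb K^2$
and a last entry $v_0$, and $v'$ likewise. The diagonal blocks of the two matrices agree, so
$v_i'=\sigma_iv_i$ with signs $\sigma_0,\dots,\sigma_m$. Replacing $v'$ by $-v'$ if necessary, we
have $\sigma_0=1$. Apply $\bigoplus_{i\ge1}\sigma_iI_2$ to $(\Gamma',d')$. Now
$\widehat A'\equiv\widehat A$ modulo $f$, and Lemma~\ref{lem:bordered} finishes the proof.
\end{proof}

\subsection{Three modes}\label{sec:three}

We check the criterion on marginals, in complex coordinates. Let $\varepsilon_j\in\C^{2m}$ be
$\zeta/\sqrt2$ in mode $j$ and zero elsewhere. With $K=\Gamma-I$ and $y_j=x_j+1$, the bilinear form
$X+\Gamma$ has in the basis $\varepsilon_1,\dots,\varepsilon_m,\bar\varepsilon_1,\dots,\bar\varepsilon_m$
the matrix
\begin{equation}\label{eq:M}
 M=\begin{pmatrix}P&\diag y+C\\ \diag y+C^\top&Q\end{pmatrix},
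\end{equation}
where $P_{jk}=\varepsilon_j^\top K\varepsilon_k$, $C_{jk}=\varepsilon_j^\top K\bar\varepsilon_k$ and
$Q=\bar P$. We index $M$ by $1,\dots,m,\bar1,\dots,\bar m$.

\begin{definition}[good triple]\label{def:good}
Let $P,C,Q$ be complex matrices of order three, with $P$ and $Q$ symmetric. Let $N$ be the principal
minor of~\eqref{eq:M} that omits $\bar1$, and $N^*$ the one that omits $1$. Both lie in
$\C[y_2,y_3]$. We call $(P,C,Q)$ \emph{good} if $N$ is irreducible of degree $2$ in each variable,
and $N$ and $N^*$ are linearly independent.
\end{definition}

The good triples form a Zariski open set. Indeed the first condition says that $N$ is irreducible as
a form of bidegree $(2,2)$ on $\mathbb P^1\times\mathbb P^1$. The reducible forms are a finite union
of images of products of projective spaces, so they form a closed set.

For a real $\Gamma$ on three modes we have $b_1=-2N$ and $\bar b_1=-2N^*$. To see this, let $E$ be
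the matrix of the basis. Then $R=EM^{-1}E^\top$ and $\det M=-f$, while $E^\top\varepsilon_1$ and
$E^\top\bar\varepsilon_1$ are the unit vectors at $\bar1$ and at $1$.

\begin{proposition}[three modes suffice]\label{prop:three}
Let $m\ge3$, and suppose that the restriction of $\Gamma$ to every ordered triple of distinct modes
is good. Then $f$ and all $b_i$ are irreducible, and for every $d$ the fiber of $(\Gamma,d)$ is one
class.
\end{proposition}

\begin{proof}
The polynomial $b_i$ has degree at most $2$ in each variable. Its coefficient at
$\prod_{l\ne i,j,k}x_l^2$ is the corresponding polynomial $b_i^{jk}$ of the modes $i,j,k$. So $b_i$
has degree exactly $2$ in each $x_j$ with $j\ne i$, and it is not proportional to $\bar b_i$.

Suppose that $b_i=cc'$ with nonconstant factors. At least two variables occur in $b_i$, so there are
$j\ne k$ such that $x_j$ occurs in $c$ and $x_k$ in $c'$. Let $c_0$ be the coefficient of $c$ at
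$\prod_{l\ne i,j,k}x_l^{\deg_{x_l}c}$, and form $c'_0$ from $c'$ in the same way. Then
$b_i^{jk}=c_0c_0'$. This product has degree $2$ in $x_j$ and in $x_k$, so neither factor has lost
degree in these variables. Hence both are nonconstant, which contradicts goodness. So $b_i$ is
irreducible.

The discriminant $b_1\bar b_1$ of $f$ in $x_1$ is therefore nonconstant and has no repeated factor.
Suppose that $f$ is a product of two nonconstant factors. If both involve $x_1$, the discriminant is
a square. Otherwise it is divisible by the square of the factor without $x_1$. So $f$ is
irreducible, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{lemma}[two good triples]\label{lem:examples}
The following triples are good.
\begin{enumerate}[(a)]
\item $P=\diag(p_1,p_2,p_3)$, $C=0$ and $Q=q\ones\ones^\top$, where $p_1p_2p_3q\ne0$.
\item
\[
 P=\begin{pmatrix}p_1&0&0\\0&p&p\\0&p&p\end{pmatrix},\qquad
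 C=\begin{pmatrix}c_1&c_1&0\\0&0&c\\0&0&c\end{pmatrix},\qquad
 Q=\begin{pmatrix}q_1&q_1&0\\q_1&q_1&0\\0&0&q\end{pmatrix},
\]
where $p_1q_1\notin\{0,c_1^2\}$ and $pq\notin\{0,c^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), eliminating the indices $1,2,3$ gives
\[
 N=p_1\bigl(y_2^2(y_3^2-qp_3)-qp_2\,y_3^2\bigr).
\]
In (b), we eliminate the index $1$ and put $\kappa=q_1-c_1^2/p_1\ne0$. Then
\[
 N=p_1\det\begin{pmatrix}p&p&y_2&c\\p&p&0&c+y_3\\y_2&0&\kappa&0\\c&c+y_3&0&q\end{pmatrix}
 =p_1\Bigl(y_2^2\bigl((y_3+c)^2-pq\bigr)-\kappa p\,y_3^2\Bigr).
\]
In both cases $N/p_1=y_2^2\psi(y_3)-\mu y_3^2$, where $\mu\ne0$ and $\psi$ is a quadratic with two
distinct nonzero roots. As a polynomial in $y_2$ it has coprime coefficients, and $\mu y_3^2/\psi$ is
not a square in $\C(y_3)$. So $N$ is irreducible.

In the matrix of $N^*$, subtract the row and the column $\bar1$ from the row and the column $\bar2$.
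In both cases the new row has the single nonzero entry $y_2$, in column $2$. So $N^*$ is $-y_2^2$
times the principal minor on $\bar1,3,\bar3$. The coefficient of $y_3^2$ in that minor is
$-Q_{11}\ne0$. Hence $N^*$ is a nonzero multiple of $y_2^2$, and $N$ is not.
\end{proof}

\begin{corollary}[generic covariance]\label{cor:generic}
Let $m\ge3$. For generic $\Gamma$ and every $d$, the fiber of $(\Gamma,d)$ is one class.
\end{corollary}

\begin{proof}
The triples $(P,C,Q)$ are the complex symmetric matrices $K$ of order six, written in another basis,
and the real $K$ are Zariski dense among them. By Lemma~\ref{lem:examples}(a) a generic real matrix
on three modes is good. There are finitely many triples of modes, so Proposition~\ref{prop:three}
applies to a generic $\Gamma$.
\end{proof}

\subsection{Two modes}

With two modes $b_1$ is a quadratic in one variable, so it factors. This has a visible effect.

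\begin{proposition}[two modes]\label{prop:two}
Let $m=2$. For generic $\Gamma$ the fiber of $(\Gamma,0)$ has exactly two classes. If $\Gamma>I$,
both consist of Gaussian states.
\end{proposition}

\begin{proof}
A pair in the fiber has $h'=0$, so $d'=0$. The coefficients of $x_2^2$ and $x_1^2$ in $f$ give the
spectra of $\Gamma_{11}$ and $\Gamma_{22}$. So after rotations every matrix in the fiber has the
diagonal blocks $\diag(a_1,a_2)$ and $\diag(\tilde a_1,\tilde a_2)$. Generically
$\kappa=(a_2-a_1)(\tilde a_2-\tilde a_1)\ne0$, and then only sign changes of the coordinates
preserve these blocks. Let $\ell_{\mu\nu}$ be the entries of $\Gamma_{12}$, which are generically
nonzero, and let $D=(\det\Gamma_{12})^2$. A Schur complement and partial fractions give
\[
 \frac{f}{\prod_\mu(x_1+a_\mu)\prod_\nu(x_2+\tilde a_\nu)}
 =1-\sum_{\mu,\nu}\frac{\ell_{\mu\nu}^2-(-1)^{\mu+\nu}D/\kappa}{(x_1+a_\mu)(x_2+\tilde a_\nu)} .
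\]
So $f'=f$ exactly when, for some real $\tau$,
\[
 \ell'^{\,2}_{\mu\nu}=\ell_{\mu\nu}^2+(-1)^{\mu+\nu}\tau,\qquad D'=D+\kappa\tau .
\]
The first equations have real solutions exactly when $\tau$ lies in
$J=[-\min(\ell_{11}^2,\ell_{22}^2),\ \min(\ell_{12}^2,\ell_{21}^2)]$. Put
$\Pi_+=(\ell_{11}^2+\tau)(\ell_{22}^2+\tau)$ and $\Pi_-=(\ell_{12}^2-\tau)(\ell_{21}^2-\tau)$. The
last equation reads $2\prod\ell'_{\mu\nu}=\Pi_++\Pi_--D-\kappa\tau$. It can be met by a choice of
signs exactly when $\tau$ is a root of
\[
 \Psi(\tau)=(\Pi_++\Pi_--D-\kappa\tau)^2-4\Pi_+\Pi_- .
\]
Sign patterns with the same product are equivalent, and different $\tau$ give different squares. So
the classes correspond to the roots of $\Psi$ in $J$.

Since $\Pi_+-\Pi_-$ is affine in $\tau$, the polynomial $\Psi$ is a cubic with leading coefficient
$-4\kappa$. It vanishes at $0$, and its derivative there is affine in $\kappa$ with slope
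$-4\prod\ell_{\mu\nu}\ne0$. At each end of $J$ we have $\Pi_+\Pi_-=0$, so $\Psi$ is the square of a
nonconstant affine function of $\kappa$. Thus generically $0$ is a simple root and $\Psi$ is positive
at both ends. Then $\Psi$ has an even number of roots in $J$, counted with multiplicity, so it has
exactly two, and they are distinct.

Finally $f(t,t)$ gives the spectrum of $\Gamma$. So $\Gamma>I$ implies $\Gamma'>I$.
\end{proof}

\subsection{A generic displacement}

\begin{theorem}[every covariance matrix]\label{thm:displacement}
For every $\Gamma$ and generic $d$, the fiber of $(\Gamma,d)$ is one class.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:split} and~\ref{lem:hermitian} we may assume that $\Gamma$ is reduced, or that it
is doubled and given by a Hermitian matrix $H$.

\emph{Step 1, a variable of degree one.} Fix $i$ and write $r_i=\rho\,d$, where the row vector
$\rho$ is $\zeta^\top$ times the two rows of $A$ in mode $i$. Let $\gamma$ be the greatest common
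divisor of the entries of $\rho$, and put $\rho_0=\rho/\gamma$. From $A(X+\Gamma)=fI$ we get
$\gamma\mid f$, so we may take $\gamma$ real by Lemma~\ref{lem:real}. We claim that $\rho_0$ is
constant or has degree exactly one in some variable.

In the doubled case $\rho$ is proportional to a vector whose entries are constant multiples of
entries of $\adj(\diag x+H)$. These have degree at most one in each variable, which gives the claim.
In the reduced case the entries of $\rho$ have degree at most one in $x_i$, and their span contains
$b_i$ and $\zeta^\top A_{ii}\bar\zeta=\partial_if$. Here $b_i\ne0$ by Lemma~\ref{lem:disc}, so its
divisor $\gamma$ does not involve $x_i$. Since $\partial_if$ does, $\rho_0$ has degree exactly one in
$x_i$.

\emph{Step 2, the $r_i$ are rigid.} Let $\rho_0$ be nonconstant and regard the entries of $d$ as
indeterminates. The polynomial $\rho_0d$ is linear in $d$ with coprime coefficients, so it is
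irreducible in $\C[x,d]$, and hence in $\C(d)[x]$. Over an algebraic closure of $\C(d)$ its
irreducible factors are Galois conjugates of each other. Their number therefore divides its degree in
each variable, and by Step~1 there is only one. By the theorem of Bertini and
Noether~\cite[Proposition~9.4.3]{fj2008}, an absolutely irreducible polynomial stays so when its
parameters are specialized outside a proper algebraic subset. So for generic real $d$ each
$r_i=\gamma\rho_0d$ is rigid. This also holds when $\rho_0$ is constant.

\emph{Step 3, the vector $u$.} Let $(\Gamma',d')$ be in the fiber. By Lemmas~\ref{lem:disc}
and~\ref{lem:modulus} we can rotate and reflect its modes so that $r_i'=r_i$ for all $i$, that is
$u'=u$. The expansion $u=X^{-1}d-X^{-1}\Gamma X^{-1}d+\cdots$ for large $x$ then gives
\begin{equation}\label{eq:expansion}
 d'=d,\qquad \Gamma'_{jk}d_k=\Gamma_{jk}d_k\quad\text{for all }j,k .
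\end{equation}

\emph{Step 4, the reduced case.} No irreducible factor of $f$ divides all entries of $A$, since it
does not divide $\tr A_{ii}=\partial_if$ when it involves $x_i$. So for generic $d$ the polynomial
$fh=d^\top Ad$ is coprime to $f$. By Lemma~\ref{lem:bordered},
\[
 fh\,A\equiv(Ad)(Ad)^\top=(A'd')(A'd')^\top\equiv fh\,A'\pmod f .
\]
Hence $\widehat A'\equiv\widehat A$ modulo $f$, and $\Gamma'=\Gamma$.

\emph{Step 5, the doubled case.} For generic $d\in\C^m$ every $d_j$ is nonzero, and
$\bar d_jH_{jk}d_k$ is not real whenever $j\ne k$ and $H_{jk}\ne0$. Rotate both pairs so that all
$d_j$ are positive. By~\eqref{eq:expansion} and symmetry, $\Gamma'_{jk}$ has the first column and the
first row of $\Gamma_{jk}$. So with $H_{jk}=a+\ii b$,
\[
 \Gamma_{jk}=\begin{pmatrix}a&-b\\b&a\end{pmatrix},\qquad
 \Gamma'_{jk}=\begin{pmatrix}a&-b\\b&a'\end{pmatrix}.
\]
By Lemma~\ref{lem:hermitian} for $\Gamma'$, the block $\Gamma'_{jk}$ is a multiple of an orthogonal
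matrix, and it is scalar when $j=k$. So $a'=a$ for $j=k$. For $j\ne k$ either $b\ne0$, and the
orthogonality of the columns gives $a'=a$, or $a=b=0$, and their equal lengths give $a'=0$. Hence
$\Gamma'=\Gamma$.
\end{proof}

\subsection{Random interferometers}

Let $P_0,C_0,Q_0$ be the matrices in~\eqref{eq:M} of an input state. An interferometer $U$, followed
by transmissions $\eta_j\in(0,1]$, produces
\begin{equation}\label{eq:output}
 P=VP_0V^\top,\qquad C=VC_0W^\top,\qquad Q=WQ_0W^\top,
\end{equation}
with $V=\diag(\sqrt\eta)\,U$ and $W=\bar V$. For a product input the three matrices are diagonal, with
entries $p_k$, $c_k$ and $q_k=\bar p_k$, and $\Gamma_{kk}-I$ has the eigenvalues $c_k\pm|p_k|$. In a
vacuum mode all three entries are zero. In a squeezed mode one eigenvalue is negative, and the other
is positive by the uncertainty relation. So $p_kq_k>c_k^2$ there.

\begin{theorem}[boson samplers are determined]\label{thm:gbs}
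Suppose that either
\begin{enumerate}[(i)]
\item $m\ge4$ and the input is a product of $s\ge2$ squeezed states and $m-s$ vacua, or
\item the input is any Gaussian state for which $P_0$ has rank at least $7$.
\end{enumerate}
Then for Haar almost every $U\in\mathrm U(m)$, for all transmissions in $(0,1]$ and for every
displacement, the output has an irreducible $f$ and its fiber is one class.
\end{theorem}

\begin{proof}
\emph{Step 1, a complex example.} We find complex $3\times m$ matrices $V$ and $W$, with rows $v_j$
and $w_j$, such that $V$ has rank $3$, $VW^\top$ is diagonal, and the triple~\eqref{eq:output} is
good. Let $e_k$ be the unit vectors, and in case (i) let the first $s$ modes be the squeezed ones.

If $s\ge4$, take $v_j=e_j$ and $w_1=w_2=w_3=e_4$. This gives the triple of
Lemma~\ref{lem:examples}(a). If $s$ is $3$ or $2$, take
\[
 v_2=e_2+e_4,\qquad v_3=e_2,\qquad w_3=e_2-e_4,
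\]
together with
\[
 v_1=e_1,\quad w_1=w_2=e_3\quad(s=3),\qquad\qquad
 v_1=e_1+e_3,\quad w_1=w_2=e_1-e_3\quad(s=2).
\]
In both cases $VW^\top=\diag(0,0,1)$, and we get the triple of Lemma~\ref{lem:examples}(b) with
$(p,c,q)=(p_2,c_2,q_2)$. Its other three parameters are $(p_1,0,q_3)$ for $s=3$ and $(p_1,c_1,q_1)$
for $s=2$. The hypotheses of the lemma hold because $p_kq_k>c_k^2$ in the squeezed modes.

In case (ii) choose $w$ with $wQ_0w^\top\ne0$ and put $w_1=w_2=w_3=w$. The rows $v$ with
$vw^\top=vC_0w^\top=0$ form a subspace of codimension at most $2$, on which the form $P_0$ has rank
at least $7-4=3$. Choose $v_1,v_2,v_3$ in it that are orthogonal and not isotropic for $P_0$. This
again gives the triple of Lemma~\ref{lem:examples}(a).

\emph{Step 2, an invertible example.} Choose $W_0$ with $VW_0^\top=I$. Goodness is Zariski open, so
for all but finitely many $\tau\in\C$ the pair $(V,W+\tau W_0)$ is good and
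$V(W+\tau W_0)^\top$ is diagonal and invertible. Multiplying rows of $V$ or $W$ by nonzero numbers
only rescales $N$, $N^*$ and the variables $y_j$, so it preserves goodness. We may therefore assume
$VW^\top=I$. Complete $V$ to a square matrix $G$ with a basis of the rows $v$ that satisfy
$vW^\top=0$. Then $G$ is invertible, and $V$ and $W$ are the first three rows of $G$ and of
$(G^{-1})^\top$.

\emph{Step 3, unitary matrices.} So the $G\in\mathrm{GL}_m(\C)$ that give a good triple in this way
form a nonempty Zariski open set. The connected group $\mathrm U(m)$ is Zariski dense in
$\mathrm{GL}_m(\C)$, so the complement of this set has Haar measure zero in it. For unitary $G$ we
have $(G^{-1})^\top=\bar G$, so the triple is the marginal of the lossless output on the modes
$1,2,3$. The Haar measure is invariant under permutations of the rows. Hence almost surely all
ordered triples of modes are good. Transmissions multiply rows by nonzero numbers and preserve this.
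Now Proposition~\ref{prop:three} applies.
\end{proof}

A state with an irreducible $f$ is not a product across any partition of the modes. With the remark
on pure states in Section~\ref{sec:setting}, this gives the last sentence of
Theorem~\ref{thm:intro-gbs}.

\section{Open questions}\label{sec:open}

No proof above relies on a computer. We have not listed the classes in every exceptional fiber. Two
mechanisms produce them here, the partial conjugations of Example~\ref{ex:many} and the second root
in Proposition~\ref{prop:two}, and we do not know whether there are others. We also do not know
whether the number of classes is always at most exponential in $m$. Finally, our results concern the
exact law. They give no bound on the number of samples needed to separate two inequivalent states.

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{av2024}
A.~Al Ahmadieh, C.~Vinzant, Determinantal representations and the image of the principal minor map,
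Int. Math. Res. Not. IMRN (2024).

\bibitem{akg2022}
A.~Avagyan, E.~Knill, S.~Glancy, Multi-mode Gaussian state analysis with total photon counting,
arXiv:2209.14453, 2022.

\bibitem{bs1979}
Yu.~M.~Bruck, L.~G.~Sodin, On the ambiguity of the image reconstruction problem, Opt. Commun. 30
(1979) 304--308.

\bibitem{cggr2024}
A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, Characterizing and testing principal minor equivalence
of matrices, Proc. STOC 2025, 1067--1078. arXiv:2410.01961.

\bibitem{es1980}
G.~M.~Engel, H.~Schneider, Matrices diagonally similar to a symmetric matrix, Linear Algebra Appl. 29
(1980) 131--138.

\bibitem{fj2008}
M.~D.~Fried, M.~Jarden, Field Arithmetic, third edition, Springer, Berlin, 2008.

\bibitem{hamilton2017}
C.~S.~Hamilton, R.~Kruse, L.~Sansoni, S.~Barkhofen, C.~Silberhorn, I.~Jex, Gaussian boson sampling,
Phys. Rev. Lett. 119 (2017) 170501.

\bibitem{hs2025}
P.~Heinzel, R.~Sondenheimer, Exploiting higher-order correlation functions for
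photon-statistics-based characterization and reconstruction of arbitrary Gaussian states,
arXiv:2510.09083, 2025.

\bibitem{learning2026}
Learning Gaussian boson sampling experiments from their samples, preprint, arXiv:2612.27128, 2026.

\bibitem{loewy1986}
R.~Loewy, Principal minors and diagonal similarity of matrices, Linear Algebra Appl. 78 (1986)
23--64.

\bibitem{ps2015}
K.~R.~Parthasarathy, R.~Sengupta, From particle counting to Gaussian tomography, arXiv:1504.07054,
2015.

\bibitem{pemmasani2026}
A.~Pemmasani, What the occupation law of a finite Markov chain determines: time reversal and
principal minors, arXiv preprint, November 2026.

\bibitem{simon2000}
R.~Simon, Peres--Horodecki separability criterion for continuous variable systems, Phys. Rev. Lett.
84 (2000) 2726--2729.

\end{thebibliography}
}
\end{document}
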